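# Periodically Driven Holographic Superconductor beyond the Time Averaged Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A holographic superconductor in an alternating electric field of amplitude $E$ and large frequency $\omega$ is usually described by time averaged equations. At large charge density $\rho$, in horizon units, these place the onset of superconductivity at $(E/\omega)_c\simeq\sqrt2\,\rho$. We determine the onset at finite frequency, with proof, for $\omega$ above a fixed power of $\rho$. It lies where an explicit tunnelling action equals $\ln\omega+O(\ln\rho)$. For $\ln\rho\ll\ln\omega\ll\rho$ this gives the parametrically smaller value $(E/\omega)_c\simeq2\sqrt{\rho\ln\omega/\pi}$. The time averaged line is approached only at frequencies exponentially large in $\rho$. Between the two lines the averaged equations predict condensation, whereas the normal state is in fact stable. It relaxes through a new channel, sideband emission, at a rate $\omega^{-2}$ up to powers of $\rho$. We also obtain the dependence on polarization, and the leading finite frequency shift of the critical line at every supercritical density.

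## 1 Introduction

Periodic driving is one of the few ways to hold a many-body system far from equilibrium under control. When the drive is fast, one normally replaces the system by a static one with averaged couplings. Holography allows this replacement to be tested at strong coupling, since it turns the driven system and its heat bath into classical fields outside a black hole.

The standard example is the holographic superconductor [1, 2]. Following the study of an oscillating chemical potential in [3], Li, Tian and Zhang [4] drove it with an electric field $E\cos\omega t$. They found numerically three channels of relaxation at large frequency and explained them by the quasi-normal modes of the time averaged equations. In the resulting dynamical phase diagram, the normal phase begins at a frequency independent value of $E/\omega$. They left the analytic treatment of the critical lines open.

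Natsuume and Okamura [5] wrote down the coupled sideband equations around the normal state, and used averaging at high frequency. Later numerical work found $E_c\propto\omega$ at large frequency [6] and mean field critical exponents [7]. For circular polarization the problem is exactly static and the onset is independent of frequency [8]. As far as we know, the onset for linear polarization has not been determined analytically beyond the time average.

The purpose of this paper is to determine it. At low temperature the averaged instability proceeds by tunnelling and is exponentially slow. The oscillating terms discarded by averaging remove charge at a rate that is only a power of $1/\omega$. Their competition moves the critical line by an amount comparable to its whole height.

Section 2 sets up the Floquet problem. Section 3 states and proves the result, and Section 4 discusses what remains open. The tunnelling estimates are proved in the Appendix.

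## 2 Holographic setup

We use the model of [4]: a Maxwell field and a charged scalar $\Psi=z\psi$ with $m^2=-2$, in the probe limit on

$$ds^2=z^{-2}\left(-f\,dt^2-2\,dt\,dz+dx^2+dy^2\right),\qquad f=1-z^3 .$$

The temperature is $3/4\pi$, so large $\rho$ means low temperature. In the gauge $A_z=0$, homogeneous fields obey

$$
\begin{gathered}
2\partial_t\psi'-(f\psi')'-2iA_t\psi'+(z-iA_t'+A_x^2+A_y^2)\psi=0,\\
A_t''=i(\psi^*\psi'-\psi\psi^{*\prime}),\qquad 2\partial_tA_i'=(fA_i')'-2A_i|\psi|^2,
\end{gathered}\tag{2.1}
$$

where a prime denotes $\partial_z$. We impose $\psi=0$ and $A_t'=-\rho$ at $z=0$, and $A_t=0$ at $z=1$. The condensate has modulus $|\psi'(0)|$. Without driving it forms for $\rho>\rho_c\approx4.064$.

The driven normal state is the exact solution

$$\psi=0,\quad A_t=\phi\equiv\rho(1-z),\quad A_x=-a\sqrt{1+s}\,\sin\omega t,\quad A_y=a\sqrt{1-s}\,\cos\omega t .$$

Here $s\in[0,1]$ is the degree of linear polarization. The drive of [4] is $s=1$, $a=E/(\sqrt2\,\omega)$. Scalar perturbations satisfy

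$$2\partial_t\psi'-(f\psi')'-2i\phi\psi'+\left[z+i\rho+a^2(1-s\cos2\omega t)\right]\psi=0.\tag{2.2}$$

The time averaged problem is the case $s=0$. For a Floquet mode $e^{-i\Omega t}\sum_n\psi_n(z)e^{-2in\omega t}$, with $|\mathrm{Re}\,\Omega|\le\omega$, one finds as in [5]

$$L_{\Omega+2n\omega}\psi_n=\tfrac12sa^2(\psi_{n-1}+\psi_{n+1}),\tag{2.3}$$

$$L_\Omega\psi\equiv-(f\psi')'-2i(\Omega+\phi)\psi'+(z+a^2+i\rho)\psi .$$

The operator $L_\Omega$ acts on *admissible* functions, meaning that $\psi$ and $f\psi'$ lie in $C^1[0,1]$ and $\psi(0)=0$.

We write $\|\cdot\|$ for the supremum norm, $\langle\cdot,\cdot\rangle$ for the product in $L^2(0,1)$, and

$$V\psi=\int_0^z\psi,\qquad\psi_h=\psi(1),\qquad\Lambda=\max(\rho,a),\qquad\eta=s/\omega,\qquad\Omega=\nu+i\gamma .$$

We assume $\rho\ge1$. The letter $C$ denotes an absolute constant, and $P$ a quantity of the form $C\Lambda^C$. Both may change from line to line.

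The Floquet exponents $\Omega$ decide stability. Indeed, (2.2) evolves $u=\psi'$ in $C[0,1]$ by $\partial_tu=\frac12(fu)'+i\phi u$, plus a bounded multiple of the compact operator $V$. The first part transports $fu$ along outgoing light rays, so its evolution has norm at most $Ce^{-3t/2}$. This is the redshift effect, as used in [9]. By Duhamel's formula, the spectrum of the period map with $\gamma>-3/2$ consists of isolated eigenvalues of finite multiplicity. They depend continuously on $a$ and $s$. Hence **the number of growing modes can change only when an exponent is real**.

If all exponents have $\gamma<0$, we call the normal state *stable*. Small perturbations then decay in the nonlinear system (2.1) as well. That system is semilinear in $(\psi',A_i')$ with polynomial nonlinearity, and the linearized $A_i'$ decay like $e^{-3t/2}$.

## 3 Analytic results

### 3.1 Dynamical phase diagram at finite frequency

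For real $\nu$, define the tunnelling action

$$S(\nu)=\int_0^1\left[a^2f-(\nu+\phi)^2\right]_+^{1/2}\frac{dz}{f},$$

where $[\,\cdot\,]_+$ is the positive part. Its value at $\nu=0$ is

$$S\equiv S(0)=\rho\,\sigma(a^2/\rho^2),\qquad\sigma(\beta)=\int_0^1\left[\beta f-(1-z)^2\right]_+^{1/2}\frac{dz}{f}.$$

The Appendix shows that

$$\frac{\pi}{2\sqrt{1+3\beta}}\le\frac{d\sigma}{d\beta}\le\frac\pi2\qquad(0<\beta\le1).\tag{3.1}$$

Thus $\pi a^2/4\rho\le S\le\pi a^2/2\rho$ for $a\le\rho$. For $a\ll\rho$, $2S\simeq\pi a^2/\rho$ is the Schwinger exponent for particles of mass $a$ in the radial electric field $\rho$.

**Theorem.** *There is an absolute constant $C_0$ with the following property. Fix $\alpha\in(0,1)$ and let $\rho$ be sufficiently large, depending on $\alpha$. Let $0<s\le1$ and $\omega\ge\Lambda^{2C_0}$.*

*(i) If $a\ge\rho$, or if $S\ge\ln(\omega/s)+C_0\ln\rho$, the normal state is stable. Every exponent has $\gamma\le-\eta^2\Lambda^{-C_0}$.*

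*(ii) If $a\le\alpha\rho$ and $S\le\ln(\omega/s)-C_0\ln\rho$, there is a growing mode.*

*(iii) If $a\le\alpha\rho$ and $S\ge\ln(\omega/s)+C_0\ln\rho$, the time averaged problem has a growing mode, while the slowest mode of the driven problem decays at a rate between $\eta^2\rho^{-C_0}$ and $\eta^2\rho^{C_0}$.*

Within $a\le\alpha\rho$, every change of stability therefore occurs at

$$\boxed{\ \rho\,\sigma(a_c^2/\rho^2)=\ln(\omega/s)+O(\ln\rho).\ }\tag{3.2}$$

For the drive of [4] and $\rho\to\infty$, this gives

$$
\left(\frac E\omega\right)_c\simeq
\begin{cases}
2\sqrt{\rho\ln\omega/\pi}, & \ln\rho\ll\ln\omega\ll\rho,\\[2pt]
\rho\sqrt{2\sigma^{-1}(\tau)}, & \ln\omega=\tau\rho,\quad 0<\tau<\sigma(1),\\[2pt]
\sqrt2\,\rho, & \ln\omega\ge\sigma(1)\rho .
\end{cases}\tag{3.3}
$$

The last entry is the time averaged value, as Lemma 2 shows. In the first regime the ratio of the true threshold to the averaged one tends to zero. The limits of high frequency and low temperature therefore do not commute.

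### 3.2 Quasi-normal modes beyond the time averaged approximation

We first eliminate the sidebands, keeping all errors polynomial in $\Lambda$.

**Lemma 1.** *Let $\gamma\ge-1$. If $\psi$ is admissible and $L_\Omega\psi=g$, then*

$$|\psi'(z)|\le C\sup_{[z,1]}\left(|g|+(a^2+\rho)|\psi|\right).\tag{3.4}$$

*For $\omega\ge C\Lambda^4$, the system (2.3) is equivalent to one equation for $\psi=\psi_0$,*

$$T(\Omega)\psi\equiv L_\Omega\psi-\Sigma(\Omega)\psi=0 .$$

*Here $\Sigma$ is holomorphic in $\Omega$ and $a^2$, $\|\Sigma\|\le P\eta$, and $T$ is Fredholm of index zero. A solution with $\|\psi\|=1$ has $|\Omega|\le C\Lambda^2$ and satisfies*

$$L_\Omega\psi=\kappa\,VL_\Omega V\psi+O(P\eta^2/\omega),\qquad\kappa=a^4\eta^2/32 .\tag{3.5}$$

*Proof.* Put $\Theta=\int_0^z(\Omega+\phi)/f$ and $h=g-(z+a^2+i\rho)\psi$. The equation $L_\Omega\psi=g$ is equivalent to

$$f\psi'(z)=\int_z^1e^{2i[\Theta(y)-\Theta(z)]}h(y)\,dy .$$

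The kernel is bounded by $C[(1-z)/(1-y)]^{2/3}$, which gives (3.4). The formula also shows that $L_\Omega$ is an isomorphism onto $C[0,1]$ plus a compact operator.

Integrating from the boundary instead gives

$$2i\Omega\psi=\psi'(0)-f\psi'-2i\phi\psi-2i\rho V\psi-Vh .$$

With (3.4), this yields $\|L_\Omega^{-1}\|\le C/|\Omega|$ whenever $|\Omega|\ge C\Lambda^2$.

The equations (2.3) with $n\ne0$ are therefore solved uniquely by contraction, and $\|\psi_n\|\le(P\eta)^{|n|}\|\psi\|$. This defines $\Sigma\psi=\frac12sa^2(\psi_1+\psi_{-1})$. The same resolvent bound excludes $|\Omega|\ge C\Lambda^2$. One iteration gives

$$\Sigma\psi=\tfrac14s^2a^4\left(L_{\Omega+2\omega}^{-1}+L_{\Omega-2\omega}^{-1}\right)\psi+O(P\eta^2/\omega).$$

Let $B=L_\Omega V$. Since $L_{\Omega+w}V=B-2iw$, we have

$$L_{\Omega+w}^{-1}\psi=\frac{i}{2w}V\psi+\frac1{4w^2}\left(VB\psi-L_{\Omega+w}^{-1}B^2\psi\right).$$

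The function $B^2\psi$ involves only $\psi$, $\psi'$, $(f\psi')'$ and integrals of $\psi$, so it is bounded by $P$. Adding the cases $w=\pm2\omega$ proves (3.5). ∎

Define the charge of a mode and its loss coefficient by

$$Q=-2\,\mathrm{Im}\langle\psi,\psi'\rangle,\qquad\Gamma=\mathrm{Im}\langle\psi,VL_\nu V\psi\rangle .$$

Integration by parts gives, for any admissible $\psi$,

$$2i\langle\psi,\psi'\rangle=Q+i|\psi_h|^2,\qquad\mathrm{Im}\langle\psi,L_\Omega\psi\rangle=-\nu|\psi_h|^2-\gamma Q.\tag{3.6}$$

A Floquet mode with $\|\psi\|=1$ thus has $|Q|,|\Gamma|\le P$ and $\|L_\nu\psi\|\le P(|\gamma|+\eta^2)$. It obeys the balance law

$$\gamma Q=-\nu|\psi_h|^2-\kappa\Gamma+O\!\left(P\eta^2(|\gamma|+\omega^{-1})\right).\tag{3.7}$$

The first term on the right is the horizon flux, which is a superradiant gain for $\nu<0$. The second term is absent from the averaged theory.

Next we need the averaged spectrum. The operator $L_0$ is unitarily equivalent to the self-adjoint operator $-\partial_zf\partial_z+z+a^2-\phi^2/f$. Its spectrum consists of simple eigenvalues $a^2-\lambda_j$, with $\lambda_1>\lambda_2>\cdots$.

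**Lemma 2.** *For $s=0$, the number of growing modes equals the number of $\lambda_j>a^2$. The only possible real exponent is $\Omega=0$, at $a^2=\lambda_j$. Moreover $\rho^2-C\rho^{4/3}\le\lambda_1<\rho^2$.*

*Proof.* By (3.4) and Gronwall's inequality, a nonzero mode has $\psi_h\ne0$. So (3.6) forces a real exponent to vanish. If $\xi$ is the corresponding eigenfunction, $\langle\xi,\partial_\Omega L_\Omega\xi\rangle\neq0$ by (3.6). The exponent is therefore simple, and

$$\frac{d\Omega}{d(a^2)}=\frac{\langle\xi,\xi\rangle}{Q+i|\xi_h|^2}\tag{3.8}$$

has negative imaginary part. Exactly one mode starts to grow each time $a^2$ decreases through some $\lambda_j$.

It remains to exclude growth for $a^2\ge\lambda_1$. With $dr=dz/f$ and $\chi=e^{i\Theta}\psi$, the equation $L_\Omega\psi=g$ becomes

$$-\chi_{rr}+W\chi=fe^{i\Theta}g,\qquad W=f(a^2+z)-(\Omega+\phi)^2.\tag{3.9}$$

For a growing mode, $\chi$ decays as $r\to\infty$, and

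$$\Omega^2\!\int|\chi|^2dr+2\Omega\!\int\phi|\chi|^2dr=\int\left(|\chi_r|^2+W|_{\Omega=0}|\chi|^2\right)dr\ge0 .$$

This quadratic has only real roots, a contradiction.

The bounds on $\lambda_1$ follow from $\rho^2(1-2z)\le\phi^2/f\le\rho^2$ and a trial function supported in $[0,\rho^{-2/3}]$. ∎

The critical line of [4] is $a^2=\lambda_1$. Its first correction can now be found at any density.

**Proposition.** *Fix $\rho>\rho_c$. Let $\xi$ be the zero mode at $a^2=\lambda_1$, and write $\langle\xi,VL_0V\xi\rangle=\Delta+i\Gamma$. For large $\omega$, stability changes exactly once near $\lambda_1$, at*

$$a_c^2=\lambda_1-\frac{s^2\lambda_1^2}{32\,\omega^2\langle\xi,\xi\rangle}\left(\frac{Q\,\Gamma}{|\xi_h|^2}-\Delta\right)+O(\omega^{-3}).\tag{3.10}$$

*Proof.* The family $T$ is a holomorphic $O(1/\omega)$ perturbation of $L_\Omega$, and the relevant exponents lie in a fixed compact set. So the simple exponent (3.8) still crosses the real axis transversally, and all others stay below it. At the crossing, $\Omega$, $a^2-\lambda_1$ and $\psi-\xi$ are $O(1/\omega)$. Pairing (3.5) with $\xi$ gives

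$$(a^2-\lambda_1)\left[\langle\xi,\xi\rangle+O(\omega^{-1})\right]-\Omega\left[Q+i|\xi_h|^2+O(\omega^{-1})\right]=\kappa(\Delta+i\Gamma)+O(\omega^{-3}).$$

Solving for the two real unknowns gives $\Omega=-\kappa\Gamma/|\xi_h|^2+O(\omega^{-3})$ and (3.10). ∎

Lemmas 3 and 4 below show that the bracket in (3.10) is positive and exponentially large in $\rho$ as $\rho\to\infty$. The expansion in $1/\omega$ is thus not uniform, and the theorem requires a different argument.

### 3.3 Tunnelling gain and sideband loss

From now on $\rho$ is large. The horizon term in (3.7) is controlled by the following lemma, proved in the Appendix.

**Lemma 3.** *Let $\nu$ be real with $|\nu|\le C\Lambda^2$, and put $\varepsilon=\nu+\rho$. Let $\psi$ be admissible and $g=L_\nu\psi$. Then*

$$\|\psi\|\le Pe^{S(\nu)}\left(|\psi_h|+\|g\|\right).\tag{3.11}$$

*If $a^2\ge2\rho$, then also*

$$|\psi_h|\le P\left(e^{-S(\nu)}\|\psi\|+\|g\|\right),\tag{3.12}$$

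$$\|\psi\|\le P\left(|\psi'(0)|+|\psi_h|+\|g\|\right).\tag{3.13}$$

*The term $|\psi'(0)|$ may be omitted unless $a<\varepsilon\le3\Lambda$. The action satisfies*

$$
\begin{aligned}
&S(\nu)\le3\pi a^2/2\rho &&\text{for all }\nu,\\
&S\le S(\nu)\le S+\pi|\nu| &&\text{for }a-\rho<\nu\le0,\\
&S(\nu)\ge S-C\ln\Lambda &&\text{for }|\nu|\le1,\ a^2\ge2\rho .
\end{aligned}\tag{3.14}
$$

The sign of the sideband term is less obvious. The upper sideband carries trapped charge away, while the lower one stimulates pair creation and adds charge. The two cancel at order $1/\omega$. The next lemma computes what remains and shows that it is a loss for every long-lived state.

**Lemma 4.** *There is an absolute constant $N$ with the following property. Let $a^2\ge2\rho$, let $\nu$ be as in Lemma 3, and suppose that*

$$\|\psi\|=1,\qquad\epsilon_0\equiv|\psi_h|+\|L_\nu\psi\|\le\Lambda^{-N}.$$

*We call such a $\psi$ trapped. Then $\varepsilon>a$, each of $|\psi'(0)|$, $Q$ and $\Gamma$ is at least $1/P$, and*

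$$a^4\Gamma=F\!\left(\frac{a^2}\rho\right)\varepsilon\,|\psi'(0)|^2\left[1+O(a^{-1})\right],\qquad F(x)=\frac{x^2(x^2-3)}{(x^2+1)(x^2+9)} .\tag{3.15}$$

*Proof.* By (3.13), $a<\varepsilon\le3\Lambda$ and $|\psi'(0)|\ge1/P$.

For the charge we use the identities

$$2\,\mathrm{Re}\langle\psi',L_\nu\psi\rangle=|\psi'(0)|^2+3\!\int\! z^2|\psi'|^2+(1+a^2)|\psi_h|^2-\!\int\!|\psi|^2-\rho Q,$$

$$\mathrm{Re}\langle\psi,L_\nu\psi\rangle=\int\!\left(f|\psi'|^2+(z+a^2)|\psi|^2\right)-\varepsilon Q-2\rho\!\int\! z\,\mathrm{Im}(\psi^*\psi').$$

In the second, use $2z|\psi\psi'|\le|\psi|^2+z^2|\psi'|^2$, and bound $\int z^2|\psi'|^2$ by the first. This gives

$$\left(a^2-\tfrac43\rho\right)\int|\psi|^2\le\left(\varepsilon+\tfrac13\rho^2\right)Q+P\epsilon_0 .$$

Since $\|\psi'\|\le P$, we have $\int|\psi|^2\ge1/P$. Hence $Q\ge1/P$.

For the loss, introduce the moments $m_j=\int_0^1z^j\psi$. With $U=V\psi$,

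$$\langle\psi,VL_\nu U\rangle=m_0^*\!\int\! L_\nu U-\langle U,L_\nu U\rangle,\qquad\int\! L_\nu U=-2i\nu m_0+\int(z+a^2-i\rho)U .$$

Using (3.6) for $U$, together with $\int U=m_0-m_1$ and $\int zU=\frac12(m_0-m_2)$, we obtain exactly

$$\Gamma=-\varepsilon|m_0|^2-\mathrm{Im}\left\{m_0^*\left[(a^2-i\rho)m_1+\tfrac12m_2\right]\right\}.\tag{3.16}$$

The coefficients of $L_\nu$ are polynomials, so integrating $z^jL_\nu\psi$ by parts gives a recursion,

$$[a^2-(2j+1)i\rho]m_j+2ij\varepsilon m_{j-1}-j(j-1)m_{j-2}+(j+1)^2m_{j+1}+\delta_{j0}\psi'(0)=O(P\epsilon_0).\tag{3.17}$$

Moments with negative index are set to zero. Fix an integer $J$. We have $a^2\ge\Lambda$, $\varepsilon\le3a^2$ and $|m_{J+1}|\le1$. Downward induction from $j=J$ then gives

$$|m_j|\le C_J\left(|m_{j-1}|+|m_{j-2}|+\Lambda^{j-J-1}+P\epsilon_0\right),\qquad1\le j\le J .$$

The lower bound on $|\psi'(0)|$ does not depend on $J$. We may therefore choose $J$, and then $N$, so that $\Lambda^{1-J}+P\epsilon_0\le\Lambda^{-6}|\psi'(0)|$. The equations with $j=0,1,2$ now give

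$$m_0=-\frac{\psi'(0)}{a^2-i\rho}\left[1+O(a^{-2})\right],\qquad(a^2-3i\rho)m_1=-2i\varepsilon m_0+O(m_0),\qquad m_2=O(m_0).$$

Substitution into (3.16) yields

$$\Gamma=\varepsilon|m_0|^2\,\frac{a^4-3\rho^2}{a^4+9\rho^2}+O(|m_0|^2).$$

The fraction is at least $1/13$ and $\varepsilon>a$. This proves (3.15) and $\Gamma\ge1/P$. ∎

### 3.4 Proof of the theorem

The absolute constants $N_1,C_1,N_2,C_0$ below are chosen in that order, each sufficiently large. Modes are normalized by $\|\psi\|=1$.

**Stability.** Assume the hypothesis of (i). Then $a^2\ge2\rho$ and $S\ge C_0\ln\Lambda$. For $a\ge\rho$ the latter follows from $S\ge\sigma(1)a$.

Suppose that a mode has $-\eta^2\Lambda^{-C_0}\le\gamma\le0$. Then $\|L_\nu\psi\|\le P\eta^2$. If $|\nu|\ge1$, (3.6) gives $|\psi_h|\le P\eta$. If $|\nu|\le1$, (3.12) and (3.14) give $|\psi_h|\le P(e^{-S}+\eta^2)$. In both cases the mode is trapped. Lemma 4 and (3.7) then imply

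$$-\nu|\psi_h|^2\ge\eta^2/P .$$

Hence $\nu<0$ and $a<\varepsilon<\rho$, which is impossible if $a\ge\rho$. If $a<\rho$, then (3.12) and (3.14) give

$$\eta/P\le|\psi_h|\le P(e^{-S}+\eta^2)\le P\eta\,(\rho^{-C_0}+\eta).$$

This is false for large $C_0$. So the strip contains no exponent, and in particular there is no real one.

Now increase $a$ to $\Lambda$ if necessary, which preserves the hypothesis, and then decrease $s$ to zero. No real exponent occurs along this path. At its end there is no growing or neutral mode, by Lemma 2. This proves (i).

**Existence of a trapped mode.** Let $C_1\rho\ln\rho\le a^2\le\alpha^2\rho^2$ and put $b=\rho^{-N_1}$. The Appendix constructs a frequency $\nu_0\in[-\ln\rho,-1]$ and an admissible $\xi$, vanishing near the horizon, with

$$\|\xi\|=1,\qquad\|L_{\nu_0}\xi\|\le Pe^{-S/2}\le b^3.\tag{3.18}$$

This $\xi$ is trapped. We turn it into a true mode by the maximum principle, following the idea of [10].

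We claim that $\|T(\Omega)\psi\|\ge b^2\|\psi\|$ on the circle $|\Omega-\nu_0|=b$. If not, some $\psi$ with $\|\psi\|=1$ has $\|L_\Omega\psi\|\le2b^2$, and so $\|L_{\nu_0}\psi\|\le Pb$. By (3.6), $|\psi_h|\le P\sqrt b$. Put $c=\psi'(0)/\xi'(0)$. By (3.13) and (3.4), $\psi-c\xi$ and its derivative are $O(P\sqrt b)$. In particular $|c|\ge\frac12$. The identity

$$\langle\xi,L_\Omega\psi\rangle=\langle L_{\nu_0}\xi,\psi\rangle-2i(\Omega-\nu_0)\langle\xi,\psi'\rangle$$

then gives $b\left(\frac12Q[\xi]-P\sqrt b\right)\le3b^2$. For large $N_1$ this contradicts $Q[\xi]\ge1/P$, and the claim follows.

If the disc contained no exponent, $T^{-1}$ would be holomorphic there, and $\|T(\nu_0)^{-1}\|\le b^{-2}$. But $\|T(\nu_0)\xi\|\le2b^3$. So there is a Floquet mode with $|\Omega-\nu_0|<b$. By (3.6) it has $|\psi_h|\le P\sqrt b$, and it is trapped.

**The growth rate of this mode.** Since $Q\ge1/P$, (3.7) gives $|\gamma|\le P(|\psi_h|^2+\eta^2)$. Insert this into $\|L_\nu\psi\|\le P(|\gamma|+\eta^2)$ and apply (3.11), (3.12) and (3.14). The term $P|\psi_h|^2$ is absorbed because $|\psi_h|\le P\sqrt b$, leaving

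$$e^{-S}/P-P\eta^2\le|\psi_h|\le P(e^{-S}+\eta^2).$$

With (3.15), the balance law becomes

$$\gamma Q=|\nu||\psi_h|^2-\frac{s^2}{32\,\omega^2}F\!\left(\frac{a^2}\rho\right)\varepsilon\,|\psi'(0)|^2\left[1+O(a^{-1})\right].\tag{3.19}$$

If $e^{-S}\ge\eta\rho^{C_0}$, the first term dominates and $\gamma>0$. This proves (ii) for $a^2\ge C_1\rho\ln\rho$.

If $e^{-S}\le\eta\rho^{-C_0}$, the second term dominates and $|\gamma|\le P\eta^2$. The hypothesis of (iii) implies $a^2\ge C_1\rho\ln\rho$ and $a^2<\lambda_1$. So (iii) follows from this bound, part (i) and Lemma 2.

**Weak driving.** It remains to prove instability for $a^2\le C_1\rho\ln\rho$. Let $P_1$ denote a power of $\rho$ whose exponent may depend on $C_1$. By (3.11) and (3.14),

$$\|\psi\|\le P_1\left(|\psi_h|+\|L_\nu\psi\|\right).\tag{3.20}$$

By (3.6) and (3.20), any real exponent has $|\nu|\le P_1\omega^{-2}$, so its mode obeys $\|L_0\psi\|\le P_1\omega^{-2}$. Since $L_0$ is self-adjoint and $\int|\psi|^2\ge1/P$, this requires $|a^2-\lambda_j|\le P_1\omega^{-2}$ for some $j$. If there is no such $j$, the number of growing modes is independent of $s$, and it is positive by Lemma 2.

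Otherwise $j\ge2$, since $\lambda_1\gg a^2$. Let $\xi$ now be the $j$th eigenfunction with $\|\xi\|=1$. By (3.20), $|\xi_h|\ge1/P_1$. Consider the path

$$(\lambda_j,0)\to(a^2,0)\to(a^2,s),$$

and a mode on it with $|\Omega|\le b_1\equiv\rho^{-N_2}$. With $c=\psi_h/\xi_h$, (3.20) and (3.4) show that $\psi-c\xi$ and its derivative are $O(P_1b_1)$. So $|\langle\xi,\psi'\rangle|\ge1/P_1$ by (3.6). Pairing the mode equation with $\xi$ gives, at each point of the path,

$$|\Omega|\le P_1\left(|a^2-\lambda_j|+\eta^2\right)\ll b_1 .$$

Thus no exponent crosses the boundary of the region $\{\gamma>0,\ |\Omega|>b_1\}$. At the start of the path the right side vanishes, so this region contains all $j-1\ge1$ growing modes. This completes the proof. ∎

### 3.5 Size of the effect and comparison with previous work

The following estimate uses leading order WKB and is **not** part of what has been proved. With $q=\sqrt{\varepsilon^2-a^2}$, the transmitted flux is $|\nu||\psi_h|^2\simeq e^{-2S(\nu)}|\psi'(0)|^2/4q$. Take $1\ll x\equiv a^2/\rho\ll\sqrt\rho$. The lowest trapped level is then an Airy state, with $\varepsilon\simeq a$, $q^2\simeq2.338\,(2a\rho)^{2/3}$ and $|\psi'(0)|^2\simeq\rho Q$. By (3.19), its sideband decay rate is $s^2a\rho/32\omega^2$, and its threshold is

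$$x^{2/3}e^{\pi x}\simeq4.15\,\frac{\omega^2}{s^2\rho}.$$

The temperature has dropped out, whereas the averaged threshold grows like $\rho/T$.

At the frequency $\omega=10\sqrt\rho$ used in [4], this formula gives $(E/\omega)_c\approx1.9\sqrt\rho$. The averaged value reported there for $\rho=12$ is $3.040\sqrt\rho$. Corrections in $1/x$ are large at these parameters, so the comparison only suggests that the shift should be easy to see. The evolutions shown in [4] at $\rho=12$ have $E/\omega\le\sqrt\rho$ and do not probe this range.

The mechanism has relatives in other settings. Ionization as the correction to a time averaged Hamiltonian is familiar from atoms in high frequency laser fields [11]. Orbiting bodies can ionize a boson cloud around a Kerr black hole or stop its superradiant growth [12–14]. For undriven charged AdS black holes, growing modes have been constructed rigorously from static ones in [15], which is the idea behind Lemma 2. The new ingredients here are the loss formula (3.15), valid for all trapped states, and the uniform control of the Floquet spectrum that turns it into a phase boundary.

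## 4 Conclusion

We have located the onset of superconductivity in the driven holographic superconductor at finite frequency and low temperature. It is given by (3.2), and the critical line of [4] is its limit at exponentially large frequency. Between the two lines, small condensates decay by sideband emission although the averaged quasi-normal modes predict growth. This adds a fourth relaxation channel to the three found in [4]. The effect disappears for circular polarization, in agreement with [8].

Several questions remain. We have not computed $C_0$, and the proof would give a large value, so moderate frequencies are covered only by the estimate of Section 3.5. The theorem concerns homogeneous perturbations of the normal state in the probe limit. It does not exclude a coexisting state with a large condensate, and it does not locate the line between under damped and over damped relaxation inside the superconducting phase. The balance law (3.7) is a natural starting point for the nonlinear problem.

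## Appendix: Tunnelling estimates

### The action

Put $y=1-z$ and $G=\beta f-y^2$, so that $d\sigma/d\beta=\frac12\int_{G>0}G^{-1/2}dy$. For $\beta\le1$, $G$ vanishes at $0$ and at some $y_1\le1$, and $-2-6\beta\le G_{yy}\le-2$. Between these zeros,

$$y(y_1-y)\le G\le(1+3\beta)\,y(y_1-y),$$

which gives (3.1). For $\beta>1$ we have $G\ge y(1-y)$, so the upper bound $\pi/2$ still holds.

We now prove (3.14). For $\nu\ge0$, $S(\nu)\le S$. For $\nu<0$, the inequalities $y\le f\le3y$ give

$$S(\nu)\le\int_0^\infty\left[3a^2y-(\rho y+\nu)^2\right]_+^{1/2}\frac{dy}y=\frac{3\pi a^2}{2\rho}.$$

Next, $\phi\le\rho f$ implies

$$(a^2-2|\nu|\rho)f-\phi^2-\nu^2\le a^2f-(\nu+\phi)^2\le(a^2+2|\nu|\rho)f-\phi^2 .$$

The right inequality gives $S(\nu)\le S+\pi|\nu|$. Set $\delta=\Lambda^{-3}$ and $R=r(1-\delta)\le3\ln\Lambda$, where $r(0)=0$. The region $r>R$ contributes at most $2a\sqrt\delta\le2$ to the action. So for $|\nu|\le1$ the left inequality gives $S(\nu)\ge S-\pi-R-2$.

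Finally, let $a-\rho<\nu<0$ and put $p=(\nu+\phi)/(a\sqrt f)$. For $c\in[0,1]$ the function $\nu+\phi-ca\sqrt f$ is convex in $z$, and for $c\in[-1,0]$ it is decreasing. It is positive at $z=0$ and negative at $z=1$. Hence $p$ falls monotonically from $1$ to $-1$ across the barrier. Direct differentiation gives

$$p_{rr}=H(z)\,p,\qquad H=\tfrac14f'^2-\tfrac12ff''=3z-\tfrac34z^4 .$$

Therefore $p_r^2=p_r^2|_{p=0}+2\int_0^pH\tilde p\,d\tilde p$. Since $H$ increases with $z$, $|p_r|$ is smaller at $p=c>0$ than at $p=-c$. It follows that

$$\frac{dS(\nu)}{d\nu}=-\int_{-1}^1\frac{p}{\sqrt{1-p^2}}\,\frac{dp}{|p_r|}\le0 .$$

By continuity at $\nu=0$, $S(\nu)\ge S$.

### Proof of (3.11)–(3.13)

By (3.4), the supremum of $|\psi|$ on $[1-\delta,1]$ is at most twice its value at either endpoint, plus $\|g\|$. It therefore suffices to study (3.9) on $[0,R]$.

The set $W>0$ is an interval, because $\sqrt{f(a^2+z)}$ is concave and $|\nu+\phi|$ is convex. Let $r_1<r_2$ be the ends of its part in $[0,R]$. Then $\int_{r_1}^{r_2}\sqrt W\,dr=S(\nu)+O(1)$.

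Put $M=\sqrt{|W|+1}$ and $X^2=|\chi_r|^2+M^2|\chi|^2$. Equation (3.9) gives

$$|X_r|\le\left(\sqrt{W_+}+1+|M_r|/M\right)X+\|g\|.\tag{A.1}$$

As $W$ is a quartic polynomial in $z$, $\int_0^R(1+|M_r|/M)\,dr\le C\ln\Lambda$. Integrating (A.1) from $R$ towards the boundary proves (3.11).

For (3.13), integrate (A.1) from $0$ to $r_1$ and from $R$ to $r_2$. Inside the barrier, the maximum principle bounds $|\chi|$ by its endpoint values plus $R^2\|g\|$. If $-a<\varepsilon\le a$, the barrier starts at $r=0$, where $\chi=0$. If $\varepsilon\le-a$ or $\varepsilon>3\Lambda$, there is no barrier. In these cases $\psi'(0)$ is not needed.

For (3.12) we may assume that there is a barrier. Let $y$ now denote the real solution of $y_{rr}=Wy$ with $y(r_1)=0$ and $y_r(r_1)=1$. In the barrier, $y$ and $y_r$ are nonnegative and increasing, and $Y=y_r+My$ satisfies

$$Y_r\ge\left(\sqrt W-1-|M_r|/M\right)Y.\tag{A.2}$$

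Put $D=|y(R)|+|y_r(R)|$. By (A.1) and (A.2), $D\ge e^{S(\nu)}/P$ and $|y|\le PD$ on $[r_1,R]$. Integrating the derivative of the Wronskian gives

$$|y\chi_r-y_r\chi|(R)\le\|\psi\|+PD\|g\|.\tag{A.3}$$

At $r=R$, (3.4) gives $\chi_r=iv\chi+O(\delta a^2|\chi|+\|g\|)$, where $v=\nu+\phi$. So the left side of (A.3) is at least

$$\left(|ivy-y_r|-C\delta a^2|y|\right)|\chi(R)|-CD\|g\|.$$

If $W(R)\le0$, then $|v|\ge a\sqrt\delta\gg\delta a^2$. If $W(R)>0$, then $0\le y\le Ry_r$ and $\delta a^2R\ll1$. In both cases the bracket is at least $D/P$. Dividing (A.3) by $D$ proves (3.12).

### Construction of the quasimode (3.18)

Put $K=\ln\rho$, $z_m=1-K/\rho$ and $d=(K-2)/\rho$. For $\nu\in[-K,-1]$, let $y_\nu$ solve

$$(fy')'+\left[(\nu+\phi)^2/f-a^2-z\right]y=0,\qquad y(0)=0,\quad y'(0)=1 .$$

On $[z_m-d,z_m]$ we have $0\le\nu+\phi\le2K$ and $a^2f\ge C_1K^2$. So $W>0$ there, and $y_\nu$ has at most one zero in this interval.

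Suppose that $y_{-K}$ has $n$ zeros in $(0,z_m]$. On $[0,z_m-d]$,

$$-1+\phi(z+d)=[-K+\phi(z)]+1,\qquad-K+\phi(z)\ge0,\qquad f(z+d)\le f(z).$$

Since $d<1$, the Sturm–Picone theorem places a zero of $y_{-1}(z+d)$ between any two zeros of $y_{-K}(z)$ in this interval. Hence $y_{-1}$ has at least $n-1$ zeros in $(d,z_m)$.

On $[0,d]$ we have $-W\ge\frac12(1-\alpha^2)\rho^2$, and $\rho d\to\infty$. So for large $\rho$, $y_{-1}$ has at least two further zeros in $(0,d]$. Zeros are simple and can enter $(0,z_m]$ only through $z_m$. Therefore $y_{\nu_0}(z_m)=0$ for some $\nu_0\in[-K,-1]$.

The action beyond $z_m$ is at most $2a\sqrt{K/\rho}$, which is below $S/3$ for large $C_1$. By (3.14), the action before $z_m$ is at least $S/2$. Normalize $y_{\nu_0}$ by $|y_r(z_m)|=1$. Applying (A.2) in the reverse direction gives $\sup_{[0,z_m]}|y_{\nu_0}|\ge e^{S/2}/P$.

Cut $y_{\nu_0}$ off smoothly over the last $r$-interval of length $1/\rho$ before $z_m$, where $y$ and $y_r$ are $O(1)$. Multiplying by $e^{-i\Theta}$ and normalizing gives (3.18).
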